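# A Short Proof of Mean-Field Approximation for Batched Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Corecco, Yardim, Thoma, Shen and He proved that a parameterized mean-field game approximates an $N$-player incentive design problem at rate $\mathcal O(1/\sqrt N)$, in both exploitability and objective value. Their result covers Lipschitz games and, through a much longer argument, sequential batched auctions, where winners are correlated and winning probabilities jump. We give a short, self-contained proof of both statements. Tie-breaking arranges the bidders in a queue. The finite auction serves an initial segment of this queue, and so does the mean-field cutoff, which treats bidders independently. The two sets of winners are therefore nested, and comparing them reduces to comparing their sizes. In the same picture, the no zero-dominance hypothesis says that a bidder's position has no atom at the cutoff. The proof uses no derivatives and no correlation inequality, and it keeps the dependence on the horizon explicit.

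## 1 Introduction

A designer who tunes a mechanism on a continuum of agents eventually has to run it with finitely many. The continuum model is useful only if its predictions survive this change.

**Desideratum (Approximation).** *When $N$ players adopt a mean-field policy, their incentive to deviate and the designer's objective should be within $\mathcal O(1/\sqrt N)$ of the mean-field values.*

Corecco et al. [1] establish this for Lipschitz games (their Theorem 1) and for batched auctions (their Theorem 2). The first proof adapts estimates from [2]. The second is the substantial one. It passes through ten auxiliary lemmas and corollaries, because a limited supply makes the transitions both correlated and discontinuous. We prove both theorems from the definitions, with no added hypotheses.

**Contribution 1: Allocation by Nested Sets.** We compare the auction with a fixed cutoff applied to the same bidders and the same lottery numbers. This single comparison (Lemma 3) replaces both the sensitivity analysis of the allocation operator and the analysis of correlated winners.

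**Contribution 2: No Zero-Dominance as a Length.** The no zero-dominance condition holds exactly when certain intervals have positive length. Stability of winning probabilities then follows from the chance that a uniform point lands near the cutoff (Lemma 4).

The rest of the proof is a variance bound and a telescoping sum, which serve both theorems.

### 1.1 Related Works

**Mean-Field Approximation.** The models, the no zero-dominance condition and the two theorems are due to [1]. We know of no other proof of the auction theorem, and Table 1 compares that proof with ours. For regular dynamics, see [3] for asymptotic results, [2, 4] for the rate $1/\sqrt N$, and [5] for a recent survey. As in [1, 2], we control the population by a recursion before treating the deviating player. Our telescoping step is the standard simulation lemma of reinforcement learning, which goes back to [6].

**Couplings and Cutoffs.** Nesting a sample of fixed size with an independently drawn sample is an idea of Hájek [7]. For restless bandits, Hong et al. [8, 9] draw independent ideal actions and then repair them to meet a budget. Describing a continuum market by cutoffs is familiar from matching theory [10]. We combine these ideas for auctions, but we do not invoke any result from these works.

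**Table 1:** The two proofs of the auction theorem.

| Difficulty | [1, Appendix E] | This paper |
|---|---|---|
| Stability of the allocation | Two region-by-region Jacobian computations, three corollaries | Two nested sets (Lemma 3) |
| Correlated winners | Negative-correlation variance bound | The same two sets |
| Jumps in winning probability | Local Lipschitz analysis with a five-case constant | One uniform variable (Lemma 4) |
| Deviating player | A second induction, on the law of the player's state | One telescoping sum (Lemma 2) |

## 2 Approximating Large Games: The Lipschitz Case

**Notation.** The state and action sets $\mathcal S,\mathcal A$ are finite, and rounds are $h=0,\dots,H-1$. We write $\|\cdot\|$ for the $\ell_1$ norm, $\mathcal H$ for entropy, and $\sigma(\mathbf x)$ for the empirical distribution of $x^1,\dots,x^N$. A policy $\pi$ consists of distributions $\pi_h(\cdot|s)\in\Delta_{\mathcal A}$. We put $(\mu\otimes\pi_h)(s,a):=\mu(s)\pi_h(a|s)$ and $\boldsymbol\pi:=(\pi,\dots,\pi)$. The design parameter $\theta$ of [1] is arbitrary but fixed, so we omit it.

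For a Markov kernel $Q$, write $mQ:=\sum_x m(x)Q(x)$. The map $m\mapsto mQ$ is non-expansive. If the rows of a kernel $Q_m$ are $K$-Lipschitz in the distribution $m$, then
$$\|mQ_m-m'Q_{m'}\|\le\|(m-m')Q_m\|+\|m'(Q_m-Q_{m'})\|\le(1+K)\|m-m'\|.\tag{1}$$

**Definition 1 (Finite game).** In a symmetric $N$-player game $\mathcal G$, the initial states are independent with law $\mu_0$. In round $h$, the players independently draw $a_h^i\sim\pi_h^i(\cdot|s_h^i)$. The resulting profile determines their expected rewards and the joint law of their next states. For $\tau\ge0$, let $J^{\tau,i}$ be the expected sum over rounds of player $i$'s reward plus $\tau\mathcal H(\pi^i_h(\cdot|s^i_h))$. With $\widehat L_h:=\sigma(\mathbf s_h,\mathbf a_h)$, the exploitability and the design objective are
$$\mathcal E^\tau_{\mathcal G}(\boldsymbol\pi):=\max_{i,\pi'}\big[J^{\tau,i}(\pi',\boldsymbol\pi^{-i})-J^{\tau,i}(\boldsymbol\pi)\big],\qquad G(\boldsymbol\pi):=\mathbb E\,g(\widehat L_0,\dots,\widehat L_{H-1}).$$
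Throughout, $g$ is Lipschitz: $|g(\mathbf L)-g(\mathbf L')|\le K_g\sum_h\|L_h-L'_h\|$.

**Definition 2 (Mean-field game).** A mean-field game $\mathcal M$ has rewards $R_h(s,a,L)$ and transitions $P_h(s,a,L)\in\Delta_{\mathcal S}$, where $L\in\Delta_{\mathcal S\times\mathcal A}$. A policy $\pi$ induces the flow $\mathbf L=\Lambda(\pi)$ given by
$$L_0=\mu_0\otimes\pi_0,\qquad L_{h+1}=\Big(\sum_{s,a}L_h(s,a)P_h(s,a,L_h)\Big)\otimes\pi_{h+1}.$$
Let $V^\tau(\mathbf L,\pi')$ be the entropy-regularized return of $\pi'$ in the Markov decision process with initial law $\mu_0$, rewards $R_h(\cdot,\cdot,L_h)$ and transitions $P_h(\cdot,\cdot,L_h)$. The mean-field exploitability is
$$\mathcal E^\tau_{\mathcal M}(\pi):=\max_{\pi'}V^\tau(\Lambda(\pi),\pi')-V^\tau(\Lambda(\pi),\pi).$$

Let $B\ge1$ bound the absolute value of the rewards, and set
$$M:=H(B+\tau\log|\mathcal A|),\qquad \rho_N(\lambda):=(1+\lambda+\dots+\lambda^{H-1})\sqrt{|\mathcal S||\mathcal A|/N}.$$
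The letter $C$ denotes constants that depend only on the Lipschitz moduli.

**Assumption 1 (Lipschitz game).** The maps $P_h(s,a,\cdot)$ and $R_h(s,a,\cdot)$ are Lipschitz with moduli $K_P$ and $K_R$. In $\mathcal G$, player $i$ receives $R_h(s_h^i,a_h^i,\widehat L_h)$, and the next states are drawn independently from $P_h(s_h^i,a_h^i,\widehat L_h)$.

**Theorem 1.** *Let Assumption 1 hold, and let $\lambda\le1+K_P$ be a Lipschitz modulus of the maps $L\mapsto\sum_{s,a}L(s,a)P_h(s,a,L)$. For every policy $\pi$, every $\tau\ge0$ and every $N\ge1$:*

1. $|\mathcal E^\tau_{\mathcal G}(\boldsymbol\pi)-\mathcal E^\tau_{\mathcal M}(\pi)|\le CHM\rho_N(\lambda)$.
2. $|G(\boldsymbol\pi)-g(\Lambda(\pi))|\le CH\rho_N(\lambda)$.

Such a $\lambda$ exists by (1). Taking $\pi$ to be a mean-field Nash equilibrium, so that $\mathcal E^\tau_{\mathcal M}(\pi)=0$, gives Theorem 1 of [1]. The proof is in Appendix A.

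## 3 Beyond Lipschitz: Batched Auctions as Queues

**Batched auctions.** Now $\mathcal S=\mathcal V\cup\{\perp\}$, where $\mathcal V$ is a set of valuations and $\perp$ marks an inactive bidder. The set $\mathcal A$ of bids is totally ordered. For $L\in\Delta_{\mathcal S\times\mathcal A}$, the active bids have the sub-probability distribution $\nu^L(a):=\sum_{s\in\mathcal V}L(s,a)$. Note that $\|\nu^L-\nu^{L'}\|\le\|L-L'\|$. With $\widehat\nu_h:=\nu^{\widehat L_h}$, round $h$ of the auction $\mathcal G$ runs as follows.

1. The seller offers $\lfloor N\alpha_h(\widehat\nu_h)\rfloor$ items, where $\alpha_h$ takes values in $[0,1]$. Active bidders are served in decreasing order of bid, with uniform tie-breaking, until items or bidders run out.
2. A winner with valuation $s$ and bid $a$ pays $p_h(a,\widehat\nu_h)$ and gets utility $r_h(s,a,\widehat\nu_h):=u_h(s,p_h(a,\widehat\nu_h))$. All others get zero.
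3. Put $z_h^i:=\perp$ for winners and $z_h^i:=s_h^i$ for all others, and let $\widehat\xi_h:=\sigma(\mathbf z_h)$. The next states are drawn independently from $w_h(z_h^i,\widehat\xi_h)\in\Delta_{\mathcal S}$.

As in [1], the functions $u_h,p_h,\alpha_h,w_h$ are Lipschitz. Let $K_\alpha,K_r,K_w$ be moduli of $\alpha_h,r_h,w_h$ in their distribution argument, and choose $B\ge1$ with $|r_h|\le B$. By (1), the maps
$$W_h(\xi):=\sum_z\xi(z)\,w_h(z,\xi)$$
have a Lipschitz modulus $K_\xi\le1+K_w$.

### 3.1 The Mean-Field Auction

Write $\nu(>a)$ for the mass of bids above $a$, and $\nu(\ge a):=\nu(>a)+\nu(a)$.

**Definition 3 (Batched-auction mean-field game).** The winning probability at supply $\alpha$ is zero for $s=\perp$. For $s\in\mathcal V$ it is
$$p_{\rm win}(s,a,\nu,\alpha):=\max\Big\{0,\min\Big\{1,\frac{\alpha-\nu(>a)}{\nu(a)}\Big\}\Big\},$$
read as $\mathbb 1\{\nu(>a)<\alpha\}$ when $\nu(a)=0$.

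Draw $(s,a)\sim L$ and replace $s$ by $\perp$ with probability $p_{\rm win}(s,a,\nu^L,\alpha)$. Let $\xi(L,\alpha)$ be the law of the resulting state, as in [1, Appendix E.1]. Abbreviating $\omega=p_{\rm win}(s,a,\nu^L,\alpha_h(\nu^L))$ and $\xi=\xi(L,\alpha_h(\nu^L))$, the game $\mathcal M$ has
$$R_h(s,a,L)=\omega\,r_h(s,a,\nu^L),\qquad P_h(s,a,L)=\omega\,w_h(\perp,\xi)+(1-\omega)\,w_h(s,\xi).$$

Along the flow $\Lambda(\pi)$, we write $\nu_h:=\nu^{L_h}$, $\bar\alpha_h:=\alpha_h(\nu_h)$ and $\xi_h:=\xi(L_h,\bar\alpha_h)$. Averaging $P_h$ over $L_h$ gives
$$L_{h+1}=W_h(\xi_h)\otimes\pi_{h+1}.\tag{2}$$

**Definition 4 (No zero-dominance).** A policy $\pi$ satisfies NZD if no pair $(h,a)$ has both $\nu_h(a)=0$ and $\nu_h(>a)=\bar\alpha_h$.

The smallest interval containing $\nu(>a)$, $\nu(\ge a)$ and $\alpha$ has length
$$\ell(a,\nu,\alpha):=\max\{\alpha,\nu(\ge a)\}-\min\{\alpha,\nu(>a)\}.$$
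This length vanishes exactly when the three points coincide. Hence NZD is equivalent to positivity of the *margin*
$$\gamma:=\min_{h,a}\ell(a,\nu_h,\bar\alpha_h)\in[0,1].$$

**Theorem 2 (Approximation for batched auctions).** *Let $\lambda:=K_\xi(1+2K_\alpha)$. For every policy $\pi$, every $\tau\ge0$ and every $N\ge1$:*

1. *If $\pi$ satisfies NZD, then* $|\mathcal E^\tau_{\mathcal G}(\boldsymbol\pi)-\mathcal E^\tau_{\mathcal M}(\pi)|\le CHM\rho_N(\lambda)/\gamma$.
2. *With or without NZD,* $|G(\boldsymbol\pi)-g(\Lambda(\pi))|\le CH\rho_N(\lambda)$.

Both bounds are $\mathcal O(1/\sqrt N)$, so this contains Theorem 2 of [1].

**Proof sketch.** Give a bidder with bid $a$ and uniform lottery number $U$ the position $\nu(>a)+U\nu(a)$. The mean-field rule serves the bidder when this position is below the supply. Applied to the $N$ actual bidders, the rule makes independent decisions, and its winners are nested with the auction's winners. This controls the population. For a single bidder, a small change in the population matters only if the position is close to the supply, which is unlikely when $\gamma>0$. Appendix B gives the full proof. $\square$

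**Remark 1 (Polynomial bounds).** If $\lambda\le1$, the first bound is at most
$$C\gamma^{-1}H^3(B+\tau\log|\mathcal A|)\sqrt{|\mathcal S||\mathcal A|/N}.$$
This is the $H^3$ dependence obtained in [1] for the non-expansive case. It applies, for example, to a fixed supply schedule with population-independent $w_h$. If $\pi_h(a|s)\ge\epsilon$ everywhere, then $\gamma\ge\min_{h,a}\nu_h(a)\ge\epsilon\min_h\|\nu_h\|$.

**Remark 2 (The factor $1+2K_\alpha$).** Appendix E.2 of [1] states the modulus $1+K_\alpha$ for the allocation step. The factor 2 is needed, since an extra sale both removes mass from $\mathcal V$ and adds it to $\perp$. For example, let three valuations of mass $1/3$ bid $a_1<a_2<a_3$ respectively, with supply locally equal to $1/6+K(\nu(a_2)-\nu(a_1))$. Moving a small mass $t$ from the first group to the second changes $L$ by $2t$ and $\xi$ by $2t+4Kt$. This correction does not affect the theorem as stated in [1].

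## 4 Conclusion

Correlation and discontinuity in a batched auction both come from serving a queue until the supply runs out. Comparing the auction with a fixed cutoff on that queue handles them together. After this comparison, the approximation theorem for auctions follows by the same elementary steps as the one for Lipschitz games.

## References

[1] N. Corecco, B. Yardim, V. Thoma, Z. Shen and N. He. Scalable neural incentive design with parameterized mean-field approximation. arXiv:2510.21442, 2025.

[2] B. Yardim, A. Goldman and N. He. When is mean-field reinforcement learning tractable and relevant? *AAMAS*, 2024. arXiv:2402.05757.

[3] N. Saldi, T. Başar and M. Raginsky. Markov–Nash equilibria in mean-field games with discounted cost. *SIAM Journal on Control and Optimization* 56, 2018.

[4] A. Cecchin and M. Fischer. Probabilistic approach to finite state mean field games. arXiv:1704.00984, 2017.

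[5] X. Guo and M. Laurière. Optimization frameworks & learning algorithms for discrete-time mean field games. arXiv:2611.01754, 2026.

[6] M. Kearns and S. Singh. Near-optimal reinforcement learning in polynomial time. *Machine Learning* 49, 2002.

[7] J. Hájek. Limiting distributions in simple random sampling from a finite population. *Publications of the Mathematical Institute of the Hungarian Academy of Sciences* 5, 1960.

[8] Y. Hong, Q. Xie, Y. Chen and W. Wang. Restless bandits with average reward: Breaking the uniform global attractor assumption. arXiv:2306.00196, 2023.

[9] Y. Hong, Q. Xie, Y. Chen and W. Wang. Unichain and aperiodicity are sufficient for asymptotic optimality of average-reward restless bandits. arXiv:2402.05689, 2024.

[10] E. M. Azevedo and J. D. Leshno. A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124, 2016.

## A Results for General Games

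### A.1 Preliminary Lemmas

The two lemmas in this section are standard, and neither uses Assumption 1.

**Lemma 1 (Independent sampling).** *Fix $x^1,\dots,x^N$ and a kernel $Q$ into a finite set $\mathcal Y$. Let $y^1,\dots,y^N\in\mathcal Y$ be independent, with $y^i\sim Q(x^i)$ for all but at most $k$ indices. Then*
$$\mathbb E\|\sigma(\mathbf y)-\sigma(\mathbf x)Q\|\le\sqrt{|\mathcal Y|/N}+2k/N.$$

**Proof.** The mean $m:=\mathbb E\,\sigma(\mathbf y)$ is within $2k/N$ of $\sigma(\mathbf x)Q$. By independence, coordinate $y$ of $\sigma(\mathbf y)$ has variance at most $m(y)/N$. Cauchy–Schwarz gives $\mathbb E\|\sigma(\mathbf y)-m\|\le\sum_y\sqrt{m(y)/N}\le\sqrt{|\mathcal Y|/N}$. $\square$

From now on, $\mathbf L=\Lambda(\pi)$, player 1 uses an arbitrary policy $\pi'$, and all other players use $\pi$. Let $\mathcal F_h$ be the history up to and including the actions of round $h$. Let $\widehat R_h$ and $\widehat P_h$ be player 1's expected reward and next-state law given $\mathcal F_h$. Let $\bar R_h$ and $\bar P_h$ be the values of $R_h$ and $P_h$ at $(s^1_h,a^1_h,L_h)$. Define
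$$e_h:=\mathbb E\|\widehat L_h-L_h\|,\qquad d_h:=\mathbb E\big[\,|\widehat R_h-\bar R_h|+M\|\widehat P_h-\bar P_h\|\,\big].$$
Finally, put $\varepsilon:=4\sqrt{|\mathcal S||\mathcal A|/N}$. Lemma 1, with $k=1$ and the constant kernel $\mu_0\otimes\pi_0$, gives $e_0\le\varepsilon$.

**Lemma 2 (One-step errors suffice).**

1. *If $d_h\le d$ for all $h$ and $\pi'$, then $|\mathcal E^\tau_{\mathcal G}(\boldsymbol\pi)-\mathcal E^\tau_{\mathcal M}(\pi)|\le2Hd$.*
2. *If $e_h\le e$ for all $h$ when $\pi'=\pi$, then $|G(\boldsymbol\pi)-g(\mathbf L)|\le K_gHe$.*

**Proof.** Part 2 follows from the Lipschitz property of $g$. For part 1, let $v_h(s)$ be the regularized value of $\pi'$ from state $s$ at round $h$ against the fixed flow $\mathbf L$. Then $v_H=0$ and $|v_h|\le M$. Write $\mathcal H_h:=\mathcal H(\pi'_h(\cdot|s_h^1))$. Along the trajectory of the finite game, the Bellman equation and the definition of $\widehat P_h$ give
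$$\mathbb E\,v_h(s^1_h)=\mathbb E\big[\tau\mathcal H_h+\bar R_h+\langle\bar P_h,v_{h+1}\rangle\big],\qquad \mathbb E\,v_{h+1}(s^1_{h+1})=\mathbb E\langle\widehat P_h,v_{h+1}\rangle.$$
Subtracting and summing over $h$,
$$V^\tau(\mathbf L,\pi')=\sum_h\mathbb E\big[\tau\mathcal H_h+\bar R_h+\langle\bar P_h-\widehat P_h,v_{h+1}\rangle\big].$$
This differs from $J^{\tau,1}(\pi',\boldsymbol\pi^{-1})=\sum_h\mathbb E[\tau\mathcal H_h+\widehat R_h]$ by at most $\sum_hd_h\le Hd$. Use this bound once for the maximum over $\pi'$ and once for $\pi'=\pi$. By symmetry, all players have the same exploitability. $\square$

### A.2 Proof of Theorem 1

Given $\mathcal F_h$, the pairs $(s^i_{h+1},a^i_{h+1})$ are independent. For $i\ne1$, their law is $P_h(s_h^i,a_h^i,\widehat L_h)\otimes\pi_{h+1}$. Lemma 1 and the definition of $\lambda$ give $e_{h+1}\le\lambda e_h+\varepsilon$, so $e_h\le4\rho_N(\lambda)$. Assumption 1 gives $d_h\le(K_R+MK_P)e_h$. Both claims now follow from Lemma 2. $\square$

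## B Results for Batched Auctions

### B.1 Preliminary Lemmas

Let $U$ be uniform on $(0,1)$. Define the *position* of bid $a$ by
$$x_\nu(a,U):=\nu(>a)+U\nu(a).$$
For $s\in\mathcal V$, Definition 3 says precisely that
$$p_{\rm win}(s,a,\nu,\alpha)=\mathbb P[\,x_\nu(a,U)<\alpha\,],\tag{3}$$
including when $\nu(a)=0$. The intervals $[\nu(>a),\nu(\ge a)]$ tile $[0,\|\nu\|]$. Therefore the total mass of mean-field winners is $\min\{\alpha,\|\nu\|\}$.

**Lemma 3 (Nested winners).** *Fix $N$ state–bid pairs with empirical distribution $\widehat L$. Auction an integer number $N\widehat\alpha$ of items, and let $\widehat\xi$ be the empirical state distribution after the winners move to $\perp$. For every $L\in\Delta_{\mathcal S\times\mathcal A}$ and $\alpha\ge0$,*
$$\mathbb E\|\widehat\xi-\xi(L,\alpha)\|\le\|\widehat L-L\|+2|\widehat\alpha-\alpha|+\sqrt{(|\mathcal S|+1)/N}.$$

**Proof.** Write $\nu=\nu^L$ and $\xi=\xi(L,\alpha)$. Draw independent uniform lottery numbers $U^i$. Queue the active bidders by decreasing bid, breaking ties by increasing $U^i$. The auction serves an initial segment of this queue, of size $N\widehat\beta$, say.

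*The cutoff rule.* Give bidder $i$ the label $\star$ if $i$ is active and $x_\nu(a^i,U^i)<\alpha$. Otherwise give it the label $s^i$. These labels are independent draws from a fixed kernel $Q$ from $\mathcal S\times\mathcal A$ to $\mathcal S\cup\{\star\}$. Let $\widetilde\zeta$ be their empirical distribution, and let $\zeta:=LQ$. By Lemma 1 and the non-expansiveness of $Q$,
$$\mathbb E\|\widetilde\zeta-\zeta\|\le\|\widehat L-L\|+\sqrt{(|\mathcal S|+1)/N}.\tag{4}$$
By (3), $\zeta$ agrees with $\xi$ on $\mathcal V$, and $\beta:=\zeta(\star)=\min\{\alpha,\|\nu\|\}$. Put $\widetilde\beta:=\widetilde\zeta(\star)$.

*The comparison.* Positions are nondecreasing along the queue, so the starred bidders also form an initial segment. The two segments thus differ in exactly $N|\widehat\beta-\widetilde\beta|$ bidders. If they differ, the rule with the shorter segment has rejected an active bidder, so its supply constraint binds:

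- If $\widehat\beta<\widetilde\beta$, then $\widehat\beta=\widehat\alpha$. As $\beta\le\alpha$, we get $\widetilde\beta-\widehat\beta\le(\widetilde\beta-\beta)+(\alpha-\widehat\alpha)$.
- If $\widetilde\beta<\widehat\beta$, some position is at least $\alpha$, so $\|\nu\|\ge\alpha$ and $\beta=\alpha$. As $\widehat\beta\le\widehat\alpha$, we get $\widehat\beta-\widetilde\beta\le(\beta-\widetilde\beta)+(\widehat\alpha-\alpha)$.

Consequently,
$$\sum_{s\in\mathcal V}|\widehat\xi(s)-\widetilde\zeta(s)|=|\widehat\beta-\widetilde\beta|\le|\widetilde\zeta(\star)-\zeta(\star)|+|\widehat\alpha-\alpha|.$$
At the remaining state, $\widehat\xi(\perp)=\min\{1,\widetilde\zeta(\perp)+\widehat\alpha\}$ and $\xi(\perp)=\min\{1,\zeta(\perp)+\alpha\}$. Hence
$$|\widehat\xi(\perp)-\xi(\perp)|\le|\widetilde\zeta(\perp)-\zeta(\perp)|+|\widehat\alpha-\alpha|.$$
Since $\zeta=\xi$ on $\mathcal V$, the last two displays give $\|\widehat\xi-\xi\|\le\|\widetilde\zeta-\zeta\|+2|\widehat\alpha-\alpha|$. Now apply (4). $\square$

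**Lemma 4 (Winning probabilities).** *If $\ell(a,\nu,\alpha)>0$, then for all $s$, $\widehat\nu$ and $\widehat\alpha$,*
$$|p_{\rm win}(s,a,\widehat\nu,\widehat\alpha)-p_{\rm win}(s,a,\nu,\alpha)|\le\frac{2\delta}{\ell(a,\nu,\alpha)},\qquad\text{where }\delta:=\|\widehat\nu-\nu\|+|\widehat\alpha-\alpha|.$$

**Proof.** For $s=\perp$ both terms vanish. Otherwise, use the same $U$ in both instances of (3). The two positions differ by at most $\|\widehat\nu-\nu\|$, so the outcomes can differ only if $|x_\nu(a,U)-\alpha|\le\delta$.

Let $[b,c]$ be the smallest interval containing $[\nu(>a),\nu(\ge a)]$ and $\alpha$. Stretching an interval until it reaches $\alpha$ moves its points toward $\alpha$: the point $X:=(1-U)b+Uc$ lies between $\alpha$ and $x_\nu(a,U)$. Since $X$ is uniform on an interval of length $\ell(a,\nu,\alpha)$,
$$\mathbb P\big[|x_\nu(a,U)-\alpha|\le\delta\big]\le\mathbb P\big[|X-\alpha|\le\delta\big]\le2\delta/\ell(a,\nu,\alpha).\qquad\square$$

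### B.2 Proof of Theorem 2

We keep the notation of Appendix A.1 and write $\rho:=\rho_N(\lambda)$, so that $1/N\le\rho$. All bounds below are uniform in $\pi'$. The realized supply $\widehat\alpha_h:=\lfloor N\alpha_h(\widehat\nu_h)\rfloor/N$ satisfies
$$\mathbb E|\widehat\alpha_h-\bar\alpha_h|\le K_\alpha e_h+1/N.\tag{5}$$

**Step 1: The Population and the Objective.** Let $f_h:=\mathbb E\|\widehat\xi_h-\xi_h\|$. Applying Lemma 3 conditionally on $\mathcal F_h$, and then (5), gives
$$f_h\le(1+2K_\alpha)e_h+2/N+\sqrt{(|\mathcal S|+1)/N}\le(1+2K_\alpha)e_h+\varepsilon.$$
Given $\mathbf z_h$, the pairs $(s^i_{h+1},a^i_{h+1})$ are independent. For $i\ne1$, their law is $w_h(z_h^i,\widehat\xi_h)\otimes\pi_{h+1}$. By Lemma 1 and (2),
$$e_{h+1}\le\mathbb E\|W_h(\widehat\xi_h)-W_h(\xi_h)\|+\varepsilon\le K_\xi f_h+\varepsilon\le\lambda e_h+(1+K_\xi)\varepsilon.$$
Since $e_0\le\varepsilon$, we obtain $e_h,f_h\le C\rho$ for all $h<H$. Part 2 follows from Lemma 2.

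**Step 2: The Deviating Bidder.** Put
$$\widehat\omega:=p_{\rm win}(s^1_h,a^1_h,\widehat\nu_h,\widehat\alpha_h),\qquad \omega:=p_{\rm win}(s^1_h,a^1_h,\nu_h,\bar\alpha_h).$$
The bidders tied at a given bid have equal chances at the items left by higher bidders. Hence $\widehat\omega$ is exactly player 1's winning probability given $\mathcal F_h$. Under NZD, Lemma 4 and (5) give
$$\mathbb E|\widehat\omega-\omega|\le\frac2\gamma\Big((1+K_\alpha)e_h+\frac1N\Big)\le\frac{C\rho}\gamma.$$

The expected reward is $\widehat R_h=\widehat\omega\,r_h(s^1_h,a^1_h,\widehat\nu_h)$, so
$$\mathbb E|\widehat R_h-\bar R_h|\le B\,\mathbb E|\widehat\omega-\omega|+K_re_h.$$

The next-state law is $\widehat P_h=\mathbb E[w_h(z_h^1,\widehat\xi_h)\mid\mathcal F_h]$. Replacing $\widehat\xi_h$ by the deterministic $\xi_h$ costs at most $K_wf_h$ in expected norm. What remains is $\widehat\omega\,w_h(\perp,\xi_h)+(1-\widehat\omega)\,w_h(s_h^1,\xi_h)$, which is within $2|\widehat\omega-\omega|$ of $\bar P_h$. Thus
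$$\mathbb E\|\widehat P_h-\bar P_h\|\le2\,\mathbb E|\widehat\omega-\omega|+K_wf_h.$$

Since $1\le B\le M$ and $\gamma\le1$, these estimates give $d_h\le CM\rho/\gamma$. Part 1 follows from Lemma 2. $\square$
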